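\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbf L}
\newcommand{\MM}{\mathbf M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\ww}{\mathbf w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Diffusion orthogonal polynomials without a prescribed degree]
{Two-dimensional diffusion orthogonal polynomials without a prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider triples $(\Omega,\LL,\mu)$ in which $\LL$ is an elliptic diffusion operator on a domain $\Omega\subset\R^2$, symmetric with respect to a measure $\mu$, and $\R[x,y]$ has an orthogonal basis of eigenvectors of $\LL$. Bakry, Orevkov and Zani classified them when $\LL$ preserves the usual degree, and Orevkov did so when $\LL$ preserves a weighted degree.

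We drop the assumption on the degree and prove that, up to polynomial automorphisms of the plane, no new pair $(\Omega,\mu)$ appears. No new operator appears either if $\Omega$ is unbounded, if $\Omega$ is a compact quotient of the Euclidean plane by a reflection group, or if $\LL$ preserves some multiplicative filtration of quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}

Bakry's problem, studied in \cite{BOZ,Or}, asks for the triples $(\Omega,\LL,\mu)$ formed by a domain in $\R^d$, an elliptic operator
\begin{equation}\label{eqL}
 \LL f=\sum_{i,j}g^{ij}\partial_{ij}f+\sum_i b^i\partial_i f
\end{equation}
and a probability measure, such that the space of polynomials has an orthogonal basis consisting of eigenvectors of $\LL$. Such an operator satisfies
\begin{equation}\label{eqSym}
 \int_\Omega f_1\LL f_2\,d\mu=\int_\Omega f_2\LL f_1\,d\mu
\end{equation}
for all polynomials $f_1,f_2$.

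The known classifications assume that the basis is ordered by a degree given in advance. For $d=2$, Bakry, Orevkov and Zani \cite{BOZ} treated the usual degree. Some natural examples \cite{BB} need a weighted degree $\deg_\ww$, where $\deg_\ww x_i=w_i>0$, and Orevkov \cite[Thms.~6.1--6.4]{Or} extended the classification to all weights. Later work in higher dimension, such as \cite{Or3,Xu}, also fixes the degree. The problem with no ordering is formulated in \cite[\S1]{Or}, where it is set aside as apparently too general. It is the subject of the present paper, for $d=2$.

We write $A=\R[x,y]$ and $(x_1,x_2)=(x,y)$. As in \cite{BOZ,Or}, a \emph{domain} is always open, connected, and equal to the interior of its closure.

\begin{definition}
Let $\Omega\subset\R^2$ be a domain and let $\LL$ be given by \eqref{eqL}, with continuous coefficients and with $g=(g^{ij})$ positive definite on $\Omega$. Let $\mu=\rho\,dx\,dy$ be a probability measure with $\rho$ continuous on $\Omega$, such that $A$ is a dense subspace of $L^2(\mu)$. We call $(\Omega,\LL,\mu)$ a \emph{solution} (of the general SDOP problem) if
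\begin{itemize}
\item the vector space $A$ has an orthogonal basis of eigenvectors of $\LL$, and
\item \eqref{eqSym} holds for smooth functions with compact support in $\R^2$.
\end{itemize}
A solution is \emph{weighted} if, after a polynomial automorphism of $\R^2$, the operator $\LL$ does not increase $\deg_\ww$ for some positive weights $\ww$.
\end{definition}

The second condition is the ``strong'' symmetry assumed in \cite{BOZ,Or}. For bounded $\Omega$ it follows from the first by polynomial approximation. Up to automorphisms, the weighted solutions are the solutions of the $\ww$-SDOP problems of \cite{Or}, so they are listed in \cite{BOZ,Or}.

\begin{remark}
Polynomial automorphisms take solutions to solutions, and they cannot be avoided. For example, let $X=y+x^2$ and $Y=x+X^2$. The domain $X^2+Y^2<1$ is equivalent to a disc and carries a solution. Its equation contains $x^8$ and $y^4$, so for every $\ww$ it violates the degree bound $2(w_1+w_2)$ of \cite[Prop.~2.1]{Or}.
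\end{remark}

Up to automorphisms, the bounded domains of \cite{BOZ,Or} fall into two groups (see \cite[\S7]{Or}). The four \emph{flat} ones are the quotients of $\R^2$ by reflection groups. We call the others \emph{spherical}. They are
\begin{equation}\label{eqDom}
\begin{aligned}
 \Omega_{m,n}&=\{|x|<1,\ y^2<(1-x)^m(1+x)^n\},\\
 \Omega_n&=\{0<x<1,\ y^2<(1-x)^n\},\qquad m,n\ge1,
\end{aligned}
\end{equation}
and the three quotients of the sphere by the symmetry groups of the Platonic solids. In \S\ref{secMain} we prove the following for an arbitrary solution $(\Omega,\LL,\mu)$.

\begin{enumerate}
\item[(i)] \emph{There is an operator $\LL_0$ such that $(\Omega,\LL_0,\mu)$ is a weighted solution} (Theorems \ref{thB} and \ref{thU}). So the known list of domains and measures is complete with no assumption on the ordering.
\item[(ii)] \emph{If $\Omega$ is not spherical, in particular if it is unbounded, then $(\Omega,\LL,\mu)$ itself is weighted} (the same theorems).
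\item[(iii)] \emph{On any domain, $(\Omega,\LL,\mu)$ is weighted if and only if $A$ has an $\LL$-invariant filtration with $V_iV_j\subset V_{i+j}$ and $\dim V_i=O(i^2)$} (Theorem \ref{thF}).
\end{enumerate}

One would like to say that every solution is weighted. We do not prove this. What remains open is whether a spherical domain, with one of its known measures, carries an additional operator that preserves no filtration as in (iii).

The plan is as follows. In \S\ref{secAlg} we lower the degree of $\LL$ by changing coordinates and weights. This imitates the Newton polygon arguments of Dixmier \cite{Di} and Rentschler \cite{Re}; for first order operators the outcome is known from \cite{BM,vdE}. In order two the process may stop at what we call a wild operator. On an unbounded domain, positivity of the heat semigroup rules this out. On a bounded one (\S\S\ref{secBd}--\ref{secWild}), we use the fact that $\LL A$ has codimension one in $A$. It determines the form of the measure and forces the boundary to be a special deformation of a simple singularity. The lists of \cite{BOZ,Or} are not used in the reduction, except to recognize the domains at the end.

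\section{Some properties of all solutions}

Let $(\Omega,\LL,\mu)$ be a solution. Applying $\LL$ to $x_i$ and $x_ix_j$, we see that its coefficients are polynomials. The operator is \emph{locally finite}: each polynomial lies in a finite-dimensional invariant subspace. So $e^{r\LL}$ acts on $A$.

We denote by $g\,df$ the vector field $\sum g^{ij}\partial_if\,\partial_j$. A vector field $X$ is \emph{tangent to $F$} if $F$ divides $XF$, and $g$ is tangent to $F$ if $g\,dx$ and $g\,dy$ are. A field tangent to a squarefree $F$ is tangent to its factors and vanishes at the singular points of $F=0$. The determinant of two such fields is divisible by $F$.

Parts (a) and (b) below are in \cite[\S2]{BOZ} for the usual degree.

\begin{proposition}\label{propGen}
\begin{enumerate}
\item[(a)] The density $\rho$ is positive on $\Omega$, the form $\eta=d\log\rho$ is rational, and $\eta(g\,df)\in A$ for $f\in A$. We have $\LL f=\dv_\mu(g\,df)$, where $\dv_\mu X=\dv X+\eta(X)$.
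\item[(b)] The domain $\Omega$ is a component of $\{\det g\ne0\}$. The ideal of $\partial\Omega$ has a squarefree generator $\Gamma$, and $g$ is tangent to $\Gamma$.
\item[(c)] $A=\R\oplus\LL A$, and the projection onto $\R$ is $f\mapsto\int f\,d\mu$.
\item[(d)] If $f\in A$ is nonnegative on $\Omega$, then so is $e^{r\LL}f$ for $r\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All moments of $\mu$ are finite. Using cut-off functions, we extend \eqref{eqSym} to smooth functions whose derivatives of order $\le2$ grow polynomially. Hence $\int\LL\varphi\,d\mu=0$ for such functions, and by applying this to a product we get
\begin{equation}\label{eqIBP}
 \int\varphi\,\LL f\,d\mu=-\int g(d\varphi,df)\,d\mu .
\end{equation}
For $f=x_i$ this says that $\dv(\mu\,g\,dx_i)=b^i\mu$ as distributions on $\R^2$. On $\Omega$ we can invert $g$ and obtain $d\rho=\rho\eta$, with $\eta$ rational and regular on $\Omega$. This gives (a).

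The same identity shows that the local flows of $g\,dx_i$ multiply $\mu$ by positive functions. So they preserve its support $\overline\Omega$, and hence $\Omega$ and $\partial\Omega$. They act locally transitively where $\det g\ne0$, so $\det g$ vanishes on $\partial\Omega$. Thus $\partial\Omega$ is a semialgebraic curve without isolated points, or is empty. Its ideal is principal and is preserved by both fields. This gives (b).

By \eqref{eqIBP} the kernel of $\LL$ consists of constants, whence (c).

For (d), take a smooth convex $\psi$ that vanishes exactly on $[0,\infty)$ and has $\psi',\psi''$ bounded. With $f_r=e^{r\LL}f$ we have
$\frac d{dr}\int\psi(f_r)\,d\mu=-\int\psi''(f_r)\,g(df_r,df_r)\,d\mu\le0$. So $\psi(f_r)=0$ on $\Omega$.
\end{proof}

We shall also use a standard local fact.

\begin{lemma}\label{lemTan}
Let $Z$ be a holomorphic vector field near $0\in\C^2$ with $Z(0)=0$, tangent to a germ $F\neq0$.
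\begin{enumerate}
\item[(a)] If the linear part of $Z$ is nilpotent, then $\dv Z$ and $ZF/F$ vanish at $0$.
\item[(b)] If exactly one of its two eigenvalues is zero, and $F$ is reduced and singular at $0$, then $F=0$ is a node.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lowest homogeneous part of $F$ is an eigenvector of the linear part of $Z$, with eigenvalue $(ZF/F)(0)$.

(b) In suitable formal coordinates, the semisimple part of $Z$ is $\lambda u\partial_u$. It is a polynomial in $Z$ modulo each power of the maximal ideal, so it preserves the ideal $(F)$. Hence this ideal has a generator $u^i\varphi(v)$. Being reduced and singular, the generator is $uv$ up to a unit.
\end{proof}

\section{Locally finite operators in the plane}\label{secAlg}

In this section $\LL$ is any nonzero locally finite operator \eqref{eqL} with coefficients in $A$.

\subsection{Notation}
Let $\ww=(w_1,w_2)$ be coprime positive integers. Degree and homogeneity refer to $\ww$, with $\deg\partial_i=-w_i$, and a hat denotes the leading homogeneous part. We put
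\[
 \lambda\cdot(x,y)=(\lambda^{w_1}x,\lambda^{w_2}y),\qquad
 E=w_1x\partial_x+w_2y\partial_y,\qquad \cP(n)=\{f\in A:\deg f\le n\}.
\]
Let $e=\deg\LL$ and $\MM=\hat\LL$. If $e>0$, then $\MM$ is locally nilpotent. Indeed, for homogeneous $f$ the polynomial $\MM^jf$ is the part of $\LL^jf$ of degree $\deg f+je$, while the degrees of the $\LL^jf$ are bounded.

Let $p=(x_0,y_0)\in\C^2\setminus0$, with $x_0\ne0$, say. The \emph{chart at $p$} is given by
\[
 x=x_0t^{w_1},\qquad y=(y_0+z)t^{w_2},\qquad s=1/t .
\]
In it $E=t\partial_t=-s\partial_s$. A polynomial of degree $n$ takes the form $f=t^n\tilde f(s,z)$, and $\hat f=t^n\tilde f(0,z)$. For homogeneous $f$, let $\ord_pf$ be the order of $\tilde f$ at $z=0$. This is the multiplicity in $f$ of the irreducible homogeneous polynomial $P$ that vanishes at $p$, which is $x$, $y$, or $y^{w_1}-cx^{w_2}$ with $c\ne0$. We have
\begin{equation}\label{eqChart}
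 \LL=t^e\big(\alpha\,\partial_z^2+2\beta\,\partial_zE+\gamma E^2+\beta_1\partial_z+\gamma_1E\big)
\end{equation}
with coefficients polynomial in $(s,z)$. Setting $s=0$ in them gives $\MM$. Therefore
\begin{equation}\label{eqChi}
 \MM(t^nz^k)=t^{n+e}\big(\chi_p(n,k)\,z^{k+m_p}+\text{higher powers of }z\big)
\end{equation}
for an integer $m_p\ge-2$ and a nonzero polynomial $\chi_p$. The number $m_p$, and $\chi_p$ up to a constant factor, depend only on the $\C^*$-orbit of $p$.

\begin{definition}
The operator $\LL$ is \emph{wild} (in the given coordinates and weights) if $e>0$ and $m_p<0$ for all $p\in\C^2\setminus0$.
\end{definition}

\subsection{Change of the coordinates and of the weights}
The \emph{shifts} of an operator are the pairs $(a-a',b-b')$ for the monomials $x^ay^b\partial_x^{a'}\partial_y^{b'}$ that occur in it.

\begin{lemma}\label{lemShift}
Suppose that $e>0$ and $\LL$ is not wild. Then $A=\R[P,P']$ for some homogeneous $P,P'$ such that, in the coordinates $(P,P')$, every shift $(i,j)$ of $\MM$ has $i>0>j$. If $w_1,w_2\ge2$, then $\{P,P'\}=\{x,y\}$.
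\end{lemma}

\begin{proof}
Let $m=m_p\ge0$, and let $P$ be the irreducible homogeneous polynomial vanishing at $p$. We claim that
\begin{equation}\label{eqm}
 m\deg P>e .
\end{equation}
The pairs $(\deg f,\ord_pf)$, with $f$ homogeneous, form a Zariski dense semigroup $\Sigma$, which contains $(\deg P,1)$ and $(w_1w_2,0)$. By \eqref{eqChi} and local nilpotence, for each $(n,k)\in\Sigma$ some point $(n+je,k+jm)$ with $j\ge0$ is a zero of $\chi_p$. If \eqref{eqm} fails, then $w_1w_2(e,m)\in\Sigma$. In that case each of these rays contains infinitely many zeros, so $\chi_p=0$, which is false.

No other orbit has $m_{p'}\ge0$. Otherwise, if $P_1$ is its equation, $\MM(P^aP_1^b)$ is divisible by $P^{a+m}P_1^b$. It is then zero by \eqref{eqm} for all $a,b$, and $\MM=0$. Since $\MM$ is real, it follows that $P$ is real.

Suppose that $P=y^{w_1}-cx^{w_2}$ with $w_1,w_2\ge2$. The field $\xi=P_y\partial_x-P_x\partial_y$ has positive degree, and $\det(\xi,E)=w_1w_2P$. So $\MM=\sum c_{ab}\,\xi^aE^b$ with homogeneous $c_{ab}\in\C[x,y,1/P]$ of degree $\le e$. Near $p$, both $(\xi,E)$ and $(z\partial_z,E)$ are bases of the module of fields tangent to $P$. By \eqref{eqChi}, $z^{-m}\MM$ is a polynomial in $z\partial_z$ and $E$ with holomorphic coefficients. Hence all $c_{ab}$ are polynomials divisible by $P^m$, which contradicts \eqref{eqm}.

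In the remaining cases $P$, together with $P'=x$ or $P'=y$, is a coordinate system. Every shift has $i\ge m>0$, and then $j<0$ by \eqref{eqm}.
\end{proof}

\begin{proposition}\label{propAlt}
After a polynomial automorphism of $\R^2$, there are weights for which either $\deg\LL\le0$ or $\LL$ is wild.
\end{proposition}

\begin{proof}
Suppose not. Then Lemma \ref{lemShift} applies in all coordinates and weights. Given coordinates, put
\[
 \varphi(\nu)=\deg_{(1,\nu)}\LL=\max(i+\nu j),
\]
the maximum being taken over the shifts of $\LL$. Choose the coordinates and an integer $\nu\ge1$ so that the positive integer $\varphi(\nu)$ is as small as possible. Apply Lemma \ref{lemShift} with $\ww=(1,\nu)$. Take $(P,P')$ as the new $(x,y)$ if $\deg P=1$, and $(P',P)$ otherwise. This does not change $\varphi(\nu)$.

In the first case $\varphi$ is strictly decreasing near $\nu$, and $\varphi(\nu+1)\ge\varphi(\nu)$. In the second case $\nu\ge2$, the function $\varphi$ is strictly increasing near $\nu$, and $\varphi(\nu-1)\ge\varphi(\nu)$. In both cases $\varphi$ has a local minimum at a rational number $\nu'>1$ which is not an integer. The coprime weights proportional to $(1,\nu')$ are both $\ge2$. So Lemma \ref{lemShift} shows that $\varphi$ is strictly monotone near $\nu'$, a contradiction.
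\end{proof}

\subsection{Local types of a wild operator}
Let $\LL$ be wild. In the following table, the coefficients of \eqref{eqChart} and the derivative $\alpha_z$ are evaluated at $s=z=0$. Each $p$ belongs to one of four types:
\[
\begin{array}{llll}
\text{I}: & \alpha\ne0, & m_p=-2, & \chi_p=\alpha k(k-1);\\
\text{II}: & \alpha=0\ne\beta, & m_p=-1, & \chi_p=k\big(\alpha_z(k-1)+2\beta n+\beta_1\big);\\
\text{III}: & \alpha=\beta=0\ne\alpha_z, & m_p=-1, & \chi_p=k\big(\alpha_z(k-1)+\beta_1\big);\\
\text{IV}: & \alpha=\beta=\alpha_z=0\ne\beta_1,\quad & m_p=-1,\quad & \chi_p=\beta_1k .
\end{array}
\]
If there is a point of type III, then $\alpha(0,z)\not\equiv0$, and all orbits but finitely many have type I. In particular, there are always finitely many orbits of type III.

Let $f$ be homogeneous of degree $n$, with $\ord_pf=j|m_p|$. By \eqref{eqChi},
\begin{equation}\label{eqNonzero}
 \MM^jf(p)\ne0\quad\text{if}\quad \chi_p\big(n+ie,(j-i)|m_p|\big)\ne0\ \text{ for }0\le i<j.
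\end{equation}
Unless $p$ has type III, this condition holds when $j$ is fixed and $n$ is large.

\begin{lemma}\label{lemTrans}
Let $\LL$ be wild, let $g$ be tangent to a squarefree polynomial $F$, and let $\hat F(p)=0$. Then $p$ has type {\rm III} or {\rm IV}. For type {\rm III} we have $\ord_p\hat F=1$, that is, the curve $\tilde F=0$ is smooth and transverse to $s=0$ at the origin.
\end{lemma}

\begin{proof}
The fields
\[
 Z=t^{-e}g\,dz=\alpha\partial_z+\beta E,\qquad t^{-e}g\,dt/t=\beta\partial_z+\gamma E
\]
are tangent to $s\tilde F$, which is reduced and singular at $s=z=0$. So $\alpha$ and $\beta$ vanish there. The linear part of $Z$ is then $(\alpha_zz+\alpha_ss)\partial_z$. For type III, Lemma \ref{lemTan}(b) shows that $s\tilde F=0$ is a node.
\end{proof}

\section{The measure and the corners of a bounded domain}\label{secBd}

Let $(\Omega,\LL,\mu)$ be a solution with $\Omega$ bounded. The closed rational form $\eta$ splits uniquely into a logarithmic part and an exact part:
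\[
 \eta=\eta_0+dQ,\qquad \eta_0=\sum_i a_i\,dP_i/P_i,\qquad a_i\in\C .
\]
By uniqueness, the rational function $Q$ may be taken real. Here the $P_i$ are the irreducible complex factors of $\Gamma$ together with the equations of the other polar curves of $\eta$; some $a_i$ may be zero. Put $D=\prod P_i$.

For $X=g\,df$, the function $\eta(X)$ is a polynomial. Looking at its highest possible pole along $P_i$, and using Proposition \ref{propGen}(b), we see that $X$ is tangent to every $P_i$. Consequently
\begin{equation}\label{eqXQ}
 XD/D\ \text{ and }\ XQ\ \text{ are polynomials for } X=g\,df,\ f\in A .
\end{equation}
In particular $D$ divides $\det g$. We normalize $D$ to be real and positive on $\Omega$. Then $\Omega$ is a component of $\{D\ne0\}$.

\subsection{Absence of an exponential factor}
Put $B=\C[x,y,1/D]$. We need two results on $\mathcal D$-modules.
\begin{enumerate}
\item[(D1)] (Bernstein's functional equation \cite{Be}, for the holonomic module $B\psi$.) If $d\log\psi$ has coefficients in $B$, then $S(D^{\sigma+1}\psi)=b(\sigma)D^\sigma\psi$ for a nonzero polynomial $b$ and a differential operator $S$ with coefficients in $\C[x,y,\sigma]$.
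\item[(D2)] Let $(V,\nabla)$ be a flat algebraic connection with regular singularities on a smooth affine variety, and let $Q$ be a regular function on that variety. Then the cohomology of the complex $(\Omega^\bullet(V)[\tau^{\pm1}],\nabla+\tau\,dQ\wedge)$ is finitely generated over $\C[\tau^{\pm1}]$.
\end{enumerate}
For (D2) see \cite[\S1.1]{Sa}. This cohomology is the localized Fourier transform of the direct image of $V$ under $Q$, and the direct image is regular holonomic \cite[Thm.~6.1.5]{HTT}.

\begin{proposition}\label{propMes}
The function $Q$ is constant. Thus $\rho=\mathrm{const}\cdot\prod P_i^{a_i}$.
\end{proposition}

\begin{proof}
Suppose not, and put $\rho_0=\rho e^{-Q}$. The domain $\Omega$ is a finite union of connected semialgebraic sets on which the arguments of the $P_i$ are bounded. Hence $cD^k\le\rho_0\le c^{-1}D^{-k}$ on $\Omega$, for some $c,k>0$.

\smallskip
\emph{Step 1. $Q$ is bounded above on $\Omega$.} Otherwise the curve selection lemma gives points $p_r\in\Omega$, $r\to+\infty$, with $Q(p_r)=r$ and $D(p_r)\ge r^{-K}$. For $K'$ large, the disc of radius $r^{-K'}$ about $p_r$ satisfies $D\ge r^{-K}/2$ and $Q\ge r-1$. It lies in $\Omega$ and its measure tends to infinity, which is absurd.

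\smallskip
\emph{Step 2. A family of integrals.} For $f\in B$, $\tau>1$ and $\operatorname{Re}\sigma$ large, put
\[
 F_f(\sigma,\tau)=\int_\Omega fD^\sigma e^{(\tau-1)Q}\,d\mu .
\]
If $f\in\C[x,y,Q]$, then by Step 1 the integral converges and is continuous for $\sigma\ge0$. For a vector field $X$ with coefficients in $B$, put
\[
 \partial X=\dv_\mu X+\sigma\,XD/D+(\tau-1)\,XQ .
\]
Stokes' formula gives $F_{\partial X}=0$ for $\operatorname{Re}\sigma$ large.

Fix $\tau$ and apply (D1) to $\psi=\rho_0e^{\tau Q}$. For polynomial $f$ we get $b(\sigma)F_f(\sigma,\tau)=F_{S^*f}(\sigma+1,\tau)$. So $F_f$ continues meromorphically in $\sigma$, with poles of order at most $\deg b$. Since $F_{f/D}(\sigma,\tau)=F_f(\sigma-1,\tau)$, the same is true for all $f\in B$. Choose $l$ such that $\deg b<l$ for uncountably many $\tau>1$.

\smallskip
\emph{Step 3. The ratios of these integrals are rational.} Let $\Lambda=\C[\tau^{\pm1},\sigma]$. Let $\cN$ be the quotient of $B\otimes\Lambda$ by the image of $\partial$ and by the multiples of $\sigma^l$. The connection $d+\eta_0+\sigma\,dD/D$ on $B[\sigma]/(\sigma^l)$ is regular. So by (D2), $\cN$ is finitely generated over $\C[\tau^{\pm1}]$. For $c_j\in\Lambda$ and $f_j\in\C[x,y,Q]$ we have
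\begin{equation}\label{eqRel}
 \sum c_j[f_j]=0\text{ in }\cN\quad\Longrightarrow\quad
 \sum c_j|_{\sigma=0}\,F_{f_j}(0,\tau)=0\ \text{ for }\tau>1 .
\end{equation}
Indeed, Step 2 gives this for uncountably many $\tau$, and the last sum is analytic in $\tau$.

Let $\cN'\subset\cN$ be the $\Lambda$-submodule generated by the classes of polynomials. By Proposition \ref{propGen}(c), any $f\in A$ equals $c+\dv_\mu X$ with $c\in\R$ and $X=g\,dh$, $h\in A$. Hence
\[
 [f]=c[1]-\sigma[XD/D]-(\tau-1)[XQ].
\]
By \eqref{eqXQ}, the finitely generated module $\cN'/\Lambda[1]$ is equal to its product with the ideal $(\sigma,\tau-1)$. By Nakayama's lemma, it is annihilated by an element congruent to $1$ modulo this ideal. So \eqref{eqRel} shows that $F_f(0,\tau)/F_1(0,\tau)$ is a rational function of $\tau$ for each $f\in A$.

\smallskip
\emph{Step 4. Conclusion.} Take $k$ so large that $QD^k\in A$ and that $D^k\rho_0$ and $QD^k\rho_0$ are bounded on $\Omega$. The function
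\[
 \Psi(\tau)=\int_\Omega e^{\tau Q}D^k\rho_0\,dx\,dy
\]
is continuous for $\operatorname{Re}\tau\ge0$ and holomorphic inside. For $\tau>1$ we have $\Psi^{(j)}(\tau)=F_{Q^jD^k}(0,\tau)$. By Step 3, $\Psi'/\Psi$ is rational.

Since $\cN$ is Noetherian, some $[Q^jD^k]$ is a $\C[\tau^{\pm1}]$-linear combination of the preceding ones. By \eqref{eqRel}, $\Psi$ satisfies a linear differential equation with no singular point in $\C^*$. Also $\Psi'/\Psi$ has a finite limit as $\tau\to+0$. Hence $\Psi$ is entire.

On the positive axis, $\Psi'/\Psi$ is increasing and bounded by $\sup Q$. So it has a finite real limit $c$ at infinity, and $\Psi$ is $e^{c\tau}$ times a nonzero polynomial. But the image of $D^k\rho_0\,dx\,dy$ under $Q$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\Psi$ tends to zero along the imaginary axis. This is a contradiction.
\end{proof}

\subsection{Singular points on the boundary}

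\begin{lemma}\label{lemCorner}
Let $p\in\partial\Omega$ be a singular point of $D=0$. Then $D=u^n-v^2$, $n\ge2$, in some real analytic coordinates centered at $p$. If $n\ge3$, then $(\det g_0/D)(p)\ge0$ for every real symmetric polynomial matrix $g_0$ tangent to $D$.
\end{lemma}

\begin{proof}
We have $g(p)=0$. Some field $g\,df$ has a non-nilpotent linear part at $p$. Otherwise Proposition \ref{propMes} and Lemma \ref{lemTan}(a) would give $\LL f(p)=0$ for all $f$. Then $f(p)=\int f\,d\mu$ by Proposition \ref{propGen}(c), which fails for the squared distance to $p$.

Let $g_1$ be the linear part of $g$ at $p$. If $\det g_1\ne0$, then $p$ is a double point, since $D$ divides $\det g$. If $\det g_1=0$, then $g_1$ is a linear form times a constant matrix of rank one. The linear parts of the fields $g\,df$ then have rank $\le1$, and $p$ is a node by Lemma \ref{lemTan}(b). In both cases, $D=\pm F$ in suitable coordinates, where $F=\varepsilon u^n-v^2$ and $\varepsilon=\pm1$. For $n=2$ we are done, because $p$ is not isolated in $\partial\Omega$.

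Let $n\ge3$. The fields tangent to $F$ are generated by
\[
 U=2u\partial_u+nv\partial_v,\qquad V=2v\partial_u+\varepsilon nu^{n-1}\partial_v,
\]
and $\det(U,V)=2nF$. Write $g\,du=p_1U+q_1V$ and $g\,dv=p_2U+q_2V$. The symmetry of $g$ reads
\[
 np_1v+\varepsilon nq_1u^{n-1}=2p_2u+2q_2v .
\]
Hence $p_2(0)=0$ and $2q_2(0)=np_1(0)$. In these coordinates, $\det g/F$ therefore equals $n^2p_1(0)^2$ at $p$. Since $V$ has nilpotent linear part, $p_1(0)\ne0$. So $F>0$ on $\Omega$ near $p$. Thus $D=F$, and $\varepsilon=1$ after changing the sign of $u$ if necessary. The same computation applied to $g_0$ gives the last assertion.
\end{proof}

We call $p\in\partial\Omega$ a \emph{corner of order $n\ge2$} if $\Omega=\{u>0,\ v^2<u^n\}$ in some analytic coordinates near $p$.

\section{Wild operators on bounded domains}\label{secWild}

We keep the notation of \S\ref{secBd} and assume in addition that $\LL$ is wild. Put $d=\deg D$ and $\kappa=w_1+w_2+\sum a_i\deg P_i$. The number $\kappa$ is real.

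\subsection{Critical points of $D$}

\begin{lemma}\label{lemInf}
There are no points of type {\rm IV}, and $\hat D$ is squarefree. At a point of type {\rm III} we have $\chi_p=\alpha_zk(k+a)$, where $a=a_i$ if $\hat P_i(p)=0$, and $a=0$ if $\hat D(p)\ne0$.
\end{lemma}

\begin{proof}
In the chart at $p$, the form $\rho\,dx\wedge dy$ is proportional to $t^\kappa\prod\tilde P_i^{a_i}\,dz\wedge dt/t$. With $Z=\alpha\partial_z+\beta E$, the identity $\LL z=\dv_\mu(t^eZ)$ becomes
\[
 \beta_1=\alpha_z+E\beta+(e+\kappa)\beta+\sum a_i\,Z\tilde P_i/\tilde P_i .
\]
If $\alpha=\beta=\alpha_z=0$ at the origin, then $Z$ has nilpotent linear part, and $\beta_1=0$ there by Lemma \ref{lemTan}(a). So type IV does not occur, and $\hat D$ is squarefree by Lemma \ref{lemTrans}. For type III, restriction to $s=0$ shows that $Z\tilde P_i/\tilde P_i$ takes the value $\alpha_z\ord_p\hat P_i$ at the origin. Hence $\beta_1=(1+a)\alpha_z$.
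\end{proof}

\begin{lemma}\label{lemCrit}
The polynomial $D$ has exactly one critical point $o\in\C^2$ with $D(o)\ne0$. It is nondegenerate and lies in $\Omega$. If we translate $o$ to the origin, there are real polynomial fields $X_1,X_2$ such that
\[
 X_iD=x_iD,\qquad \deg X_i=w_i,\qquad \det(X_1,X_2)\not\equiv0 .
\]
Moreover $d<2(w_1+w_2)$. If $d-w_1-w_2>\max(w_1,w_2)$, then $\hat X_i=x_iE/d$.
\end{lemma}

\begin{proof}
Let $\cX$ be the $A$-module of real polynomial fields tangent to $D$, and let $\cX(n)$ consist of those of degree $\le n$. We compare the two maps
\[
 T_0,T_1:\cX(n)\to\cP(n),\qquad T_0X=\dv_\mu X,\qquad T_1X=XD/D .
\]
For a function $f$ put $\xi_f=f_y\partial_x-f_x\partial_y$. Let $q=d-w_1-w_2$, which is the degree of $\xi_D$.

Since $\hat D$ is squarefree, its partial derivatives are coprime. If $\deg T_1X<\deg X$, then $\hat X\hat D=0$, so $\hat X=h\xi_{\hat D}$ for a polynomial $h$. Subtracting $h\xi_D$ lowers the degree of $X$ without changing $T_1X$. In particular, the kernel of $T_1$ on $\cX(n)$ is $\cP(n-q)\xi_D$.

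For $h\in\cP(n-q)$, the field $Y_h=\rho^{-1}\xi_{\rho Dh}$ belongs to $\cX(n)$, because $D\eta$ and $\eta\wedge dD$ are polynomial. We have $T_0Y_h=0$. Also $Y_h\ne0$ for $h\ne0$, since $1/(Dh)$ is not integrable on $\Omega$. Therefore
\begin{equation}\label{eqRank}
 \dim T_0\cX(n)\le\dim T_1\cX(n).
\end{equation}

Now let $\deg X=n>|\kappa|$ and $\deg T_0X<n$. Put $\hat\rho=\prod\hat P_i^{a_i}$. The form $\hat\rho\,\iota_{\hat X}(dx\wedge dy)$ is closed and homogeneous of degree $n+\kappa$. By Cartan's formula, it is the differential of $\hat\rho\det(\hat X,E)/(n+\kappa)$. Both $\hat X$ and $E$ are tangent to $\hat D$, so $\det(\hat X,E)=(n+\kappa)\hat Dh$ for a polynomial $h$. Then $\deg(X-Y_h)<n$. It follows that for $n>|\kappa|$,
\[
 T_0\cX(n)=\cP(n)\cap T_0\cX\supset\cP(n)\cap\LL A .
\]
By Proposition \ref{propGen}(c) and \eqref{eqRank}, the ideal $T_1\cX$ has codimension at most one in $A$.

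This ideal vanishes at every critical point of $D$ where $D\ne0$. One such point $o$ is a maximum of $D$ on $\Omega$. So the ideal is the maximal ideal of $o$, and $o$ is unique. We obtain fields with $X_iD=x_iD$, and we can lower their degrees to $w_i$. Differentiating these equations at $o$ shows that the Hessian is nondegenerate and that $X_1(o),X_2(o)$ are independent.

Finally, $\hat X_i-x_iE/d$ is a multiple of $\xi_{\hat D}$, so it vanishes if $q>\max(w_1,w_2)$. In that case $\det(\hat X_1,\hat X_2)=0$, whence $d\le\deg\det(X_1,X_2)<2(w_1+w_2)$. If $q\le\max(w_1,w_2)$, the bound on $d$ is immediate.
\end{proof}

We next use vanishing cycles, for which see \cite[\S\S2--3]{AGV}. In particular, we use the theorem of Gabrielov and Lazzeri that the Dynkin diagram of an isolated singularity, in any distinguished basis, is connected.

\begin{lemma}\label{lemStar}
Every singular point of $D=0$ in $\C^2$ is a corner of $\Omega$. If $\hat D$ has a singularity of type $E_k$, $k=6,7,8$, then there are exactly three corners, of orders $2$, $3$ and $k-3$.
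\end{lemma}

\begin{proof}
Consider a point $p$ as in Lemma \ref{lemCorner}, with $n$ even. The domain $\Omega$ cannot contain both halves of $\{u^n>v^2\}$. If it did, a loop in $\Omega\cup\{p\}$ would surround another bounded component of $\{D\ne0\}$, and this would contradict Lemma \ref{lemCrit}. So the singular points on $\partial\Omega$ are corners.

As $\lambda\to\infty$, the polynomial $\lambda^{-d}D(\lambda\cdot(x,y))$ tends to $\hat D$ and its critical points tend to the origin. Thus $D$ is a deformation of the isolated singularity $\hat D$. For small $\epsilon>0$, we obtain a distinguished basis of vanishing cycles on $\{D=\epsilon\}$ as follows. Take the oval $\delta=\Omega\cap\{D=\epsilon\}$, which vanishes at $o$, together with distinguished bases of the Milnor fibers of the singular points of $D=0$. Cycles at different singular points are disjoint, and those at a point outside $\partial\Omega$ do not meet $\delta$. Since the diagram is connected, there is no such point.

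At a corner the fiber is $v^2=u^n-\epsilon$. Its standard basis lies over $n-1$ consecutive sides of the polygon with vertices $\epsilon^{1/n}e^{2\pi ij/n}$, starting from the vertex $\epsilon^{1/n}$. The oval $\delta$ lies over the ray $u\ge\epsilon^{1/n}$. It meets the first of these cycles transversally at one point and misses the others.

So the diagram is a star with center $\delta$, and a corner of order $n$ contributes an arm of $n-1$ vertices. If the singularity is $E_k$, this tree defines the root lattice $E_k$. It is then the usual diagram $E_k$.
\end{proof}

\subsection{Construction of a new cometric}

\begin{proposition}\label{propNew}
After a polynomial automorphism, there are positive weights and a symmetric polynomial matrix $g_0$ which is tangent to $D$, is positive definite on $\Omega$, and satisfies $\deg g_0^{ij}\le w_i+w_j$. The domain is one of \eqref{eqDom}, or it has exactly three corners, of orders $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
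\end{proposition}

\begin{proof}
Let $w_1\le w_2$. Since $\Omega$ is bounded and $d<2(w_1+w_2)$, we have $\deg_yD\in\{2,3\}$. If $\deg_yD=2$, the coefficient of $y^2$ has degree at most one in $x$. If $\ww=(1,1)$, then $d\le3$, and a real linear change gives $\deg_yD=2$. Observe also that
\begin{equation}\label{eqExt}
 D=D_y=0\quad\text{at the leftmost and the rightmost points of }\overline\Omega .
\end{equation}
Below, ``critical point'' means one with $D\ne0$, and such points are counted with multiplicity.

\smallskip
\emph{Case 1. $\deg_yD=2$ and the coefficient of $y^2$ is constant.} A triangular change gives $D=p(x)-y^2$. The critical points correspond to the zeros of $p'/p$. By Lemma \ref{lemCrit}, $p$ has exactly two distinct roots, and they are real by \eqref{eqExt}. So we may take $p=(1-x)^m(1+x)^n$, and then $\Omega=\Omega_{m,n}$.

\smallskip
\emph{Case 2. $\deg_yD=2$ and the coefficient of $y^2$ is not constant.} A triangular change gives $D=f(x)-cy-xy^2$.

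Suppose that $c\ne0$. On the curve $D_y=0$ we have $D=r(x)/x$, where $r=xf+c^2/4$. By \eqref{eqExt}, $r$ has at least two distinct roots. Then $r'/r-1/x$ has at least three poles and a simple zero at infinity. So there are at least two critical points, which is impossible. Hence $c=0$.

We also have $f(0)=0$, since otherwise the equations $x=0$, $y^2=f'(0)$ give two critical points. As in Case 1, $f$ has exactly two distinct roots. Using \eqref{eqExt} and rescaling, we get
\[
 D=x\big(x^m(1-x)^n-y^2\big),\qquad \Omega=\{0<x<1,\ D>0\}.
\]
If $m\ge2$, the origin is a triple point. If $m=1$, it is a singular point of $D=0$ at which $\partial\Omega$ is smooth. Both contradict Lemmas \ref{lemCorner} and \ref{lemStar}. So $D=x(p-y^2)$ with $p=(1-x)^n$, and $\Omega=\Omega_n$.

\smallskip
In Cases 1 and 2 we use the cometrics of \cite[Prop.~4.3]{Or}. Put $a=1-x^2$ or $a=x(1-x)$ respectively, and
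\[
 g_0=\begin{pmatrix}a&hy\\ hy&h^2p/a+p-y^2\end{pmatrix},\qquad h=\frac{ap'}{2p}.
\]
This matrix is polynomial and tangent to $D$, and $\det g_0=(h^2+a)(p-y^2)$. It satisfies the degree condition for the weights $(1,w)$ with $w$ large.

\smallskip
\emph{Case 3. $\deg_yD=3$ and $w_1<w_2$.} Then $3w_2\le d<2(w_1+w_2)$, so $w_2<2w_1$. The squarefree polynomial $\hat D$ does not divide $xy$. Hence it has a factor $y^{w_1}-cx^{w_2}$, and $w_1w_2\le d$. Up to a constant factor in $\hat D$, only three possibilities remain:
\[
\begin{array}{cccc}
 \ww & d & \hat D & \text{type}\\ \hline
 (3,4)&12&y^3-cx^4&E_6\\
 (2,3)&9&y(y^2-cx^3)&E_7\\
 (3,5)&15&y^3-cx^5&E_8
\end{array}
\]
In each of them, Lemma \ref{lemCrit} gives $\hat X_i=x_iE/d$. Since $2(w_1+w_2)-d<w_1$, the determinant $\det(X_1,X_2)$ is a nonzero constant multiple of $D$. The space $\cP(w_1+w_2)$ is spanned by $1,x,x^2,y,xy$.

By Lemma \ref{lemStar} there are three singular points. Their abscissas are distinct, because $D$ is a monic cubic in $y$ up to a constant factor. So the elements of $\cP(w_1+w_2)$ that vanish at these points form a space of dimension two. For
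\[
 Y_1=c_1X_1,\qquad Y_2=c_2X_1+c_3X_2,
\]
the polynomial $Y_1y-Y_2x$ belongs to this space. It is therefore zero for some real $(c_1,c_2,c_3)\ne0$. The coefficient of $xy$ gives $c_1w_2=c_3w_1$. If $c_1=c_3=0$, the coefficient of $x^2$ gives $c_2=0$. Hence $c_1c_3\ne0$.

The matrix $g_0=(Y_ix_j)$ is symmetric, is tangent to $D$, and has the required degrees. Its determinant is $c'D$ with a constant $c'\ne0$. Lemma \ref{lemCorner}, applied at a corner of order $3$, gives $c'>0$. So $g_0$ or $-g_0$ is positive definite on $\Omega$.
\end{proof}

\section{Reduction of the general problem to the weighted one}\label{secMain}

\subsection{Compact solutions}

\begin{theorem}\label{thB}
Let $(\Omega,\LL,\mu)$ be a solution with $\Omega$ bounded. Then $(\Omega,\LL_0,\mu)$ is a weighted solution for some $\LL_0$. If $\Omega$ is not equivalent to a spherical domain under a polynomial automorphism, one can take $\LL_0=\LL$.
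\end{theorem}

\begin{proof}
Suppose that the given solution is not weighted. By Proposition \ref{propAlt} we may assume that $\LL$ is wild. Take $g_0$ from Proposition \ref{propNew} and put $\LL_0f=\dv_\mu(g_0\,df)$. By Proposition \ref{propMes}, this operator has polynomial coefficients and does not increase the weighted degree.

The flow of a smooth field $X$ tangent to $D$ preserves $\Omega$, so $\int\dv_\mu X\,d\mu=0$. Hence $\LL_0$ is symmetric, and it has an orthogonal eigenbasis in each $\cP(n)$. Thus $(\Omega,\LL_0,\mu)$ is a weighted solution.

By Proposition \ref{propNew}, either $\Omega$ is one of \eqref{eqDom}, or its corners have orders $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The only domains in \cite{BOZ,Or} with these corners are the three Platonic quotients; see \cite[Table~1]{Or}.
\end{proof}

\subsection{Non-compact solutions}

\begin{theorem}\label{thU}
Every solution with an unbounded domain is weighted.
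\end{theorem}

\begin{proof}
By Proposition \ref{propAlt}, it is enough to show that $\LL$ cannot be wild. Suppose that it is. Put $R=x^{2w_2}+y^{2w_1}$. Let $C\subset\R^2$ be the set of limits of sequences $\lambda_k^{-1}\cdot p_k$ with $p_k\in\Omega$ and $\lambda_k\to+\infty$. This set is closed and invariant under positive dilations. Since $\Omega$ is unbounded, $C\ne\{0\}$.

\smallskip
\emph{Step 1. Some point $p_0\in C\setminus0$ is not of type} III. Let $p\in C\setminus0$ have type III, and consider a small half-disc $\{s>0\}$ about the origin of the chart at $p$. Apply Lemma \ref{lemTrans} to $\Gamma$. The part of $\partial\Omega$ in the half-disc is either empty or contained in one smooth curve transverse to $s=0$. The domain $\Omega$ meets the half-disc, so it contains at least one side of this curve. Hence $C$ contains the points $(t,z)=(1,z)$ for $z$ in an interval. Only finitely many of them have type III.

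\smallskip
\emph{Step 2. If $f\in A$ is nonnegative on $C$, then so is $e^{r\MM}f$ for $r\ge0$.} Let $\LL_\lambda$ be the operator $\lambda^{-e}\LL$ transported to $\lambda^{-1}\cdot\Omega$. Its coefficients tend to those of $\MM$ as $\lambda\to\infty$. For each $n$ there is $N$ such that $\LL^j\cP(n)\subset\cP(N)$ for all $j$, and the same inclusions hold for $\LL_\lambda$. So the exponential series on $\cP(n)$ converges uniformly for $\lambda\ge1$. Therefore $e^{r\LL_\lambda}\to e^{r\MM}$ on $\cP(n)$.

Put $f_\epsilon=f+\epsilon(1+R^l)$, with $l$ large and $\epsilon>0$. The set $\{f_\epsilon\le0\}$ is compact and disjoint from $C$. Hence it is disjoint from $\lambda^{-1}\cdot\Omega$ for large $\lambda$. By Proposition \ref{propGen}(d), $e^{r\LL_\lambda}f_\epsilon\ge0$ on $\lambda^{-1}\cdot\Omega$. Now let $\lambda\to\infty$, and then $\epsilon\to0$.

\smallskip
\emph{Step 3. Positive elements of $\ker\MM$.} Let $u$ be the last nonzero term of the sequence $\MM^jR^l$, $j\ge0$. It is homogeneous, $\MM u=0$, and its degree is as large as we wish if $l$ is large. Up to a positive factor, $u$ is the top coefficient of $e^{r\MM}R^l$ as a polynomial in $r$. So $u\ge0$ on $C$.

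We claim that the zeros of $u$ in $C\setminus0$ have type III. Let $p$ be such a zero. For $r\geq 0$, the functional $f\mapsto e^{r\MM}(uf)(p)$ on $A$ is nonnegative on squares and vanishes at $1$. By the Cauchy--Schwarz inequality it is zero. Hence $\MM^j(uf)(p)=0$ for all $j$ and $f$. Take $f=uR^k$ with $k$ large, and $j=2\ord_pu/|m_p|$. This contradicts \eqref{eqNonzero} unless $p$ has type III.

At a point of type III, $\ord_pu$ is a root of $\chi_p$, and $\chi_p$ does not depend on $n$. There are finitely many such orbits. So $\ord_pu\le k_0$ at all these points, with $k_0$ independent of $u$.

\smallskip
\emph{Step 4. Conclusion.} Let $h\in A$ be the product of the equations of the orbits of type III, and let $P$ be the equation of the orbit of $p_0$. Put $f=h^{k_0}P^{|m_{p_0}|}R^k$. By \eqref{eqNonzero}, we can fix $k$ so that $\MM f(p_0)\ne0$.

Choose $u$ as in Step 3 with $\deg u\ge\deg f$. The ratio $f/u$ is regular at every point of $C\setminus0$. By compactness and homogeneity, $|f|\le K(1+u)$ on $C$ for some $K$. Since $\MM(1+u)=0$, Step 2 gives
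\[
 |e^{r\MM}f(p_0)|\le K\big(1+u(p_0)\big)\qquad\text{for all }r\ge0 .
\]
But $e^{r\MM}f(p_0)$ is a nonconstant polynomial in $r$. This is a contradiction.
\end{proof}

\subsection{Multiplicative filtrations}

\begin{theorem}\label{thF}
A solution $(\Omega,\LL,\mu)$ is weighted if and only if there are subspaces $V_1\subset V_2\subset\cdots$, with union $A$, such that
\[
 \LL V_i\subset V_i,\qquad V_iV_j\subset V_{i+j},\qquad \dim V_i=O(i^2).
\]
\end{theorem}

\begin{proof}
A weighted degree gives such a filtration. Conversely, suppose that the filtration exists and the solution is not weighted. By Proposition \ref{propAlt} and Theorem \ref{thU}, we may assume that we are in the situation of \S\ref{secWild}.

Every $P_i$ vanishes on an arc of $\partial\Omega$. This is clear if $D$ is irreducible. Otherwise any two factors have a common zero in $\C^2$, since their leading parts are coprime. This zero is a corner by Lemma \ref{lemStar}, and both branches at a corner bound $\Omega$. The integrability of $\rho$ now gives $a_i>-1$ for all $i$.

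By Lemma \ref{lemInf}, at a point of type III we thus have $\chi_p\ne0$ for $k\ge1$. The zeros of $\hat D$ have type III, so there are only finitely many orbits of type II. Consequently there is $c>0$ such that
\begin{equation}\label{eqUnif}
 \chi_p(n,k)\ne0\qquad\text{for all }p\text{ and }|m_p|\le k\le cn .
\end{equation}

Let $H_n$ be the space of complex homogeneous polynomials of degree $n$. From now on, $n$, $k$ and $j$ are positive multiples of $w_1w_2$. Fix an integer $l\ge\max(2/c,2w_1w_2)$. For each $p$, the space $H_{lk}$ contains a polynomial of order $k|m_p|$ at $p$: multiply $P^{k|m_p|}$ by a suitable power of $x$ or of $y$. By \eqref{eqNonzero} and \eqref{eqUnif}, the polynomials of
\[
 W=\MM^kH_{lk}\subset H_{(l+e)k}
\]
have no common zero except the origin. Hence $W\cdot H_j=H_{j+(l+e)k}$ for large $j$.

Let $\delta(n)$ be the least $i$ such that every nonzero element of $H_n$ is the leading part of an element of $V_i\otimes\C$. Since $H_nH_j=H_{n+j}$, the function $\delta$ is subadditive, and $\delta(n)/n$ has a limit $a$. We have $a>0$. Indeed, if $a=0$, then for every $K$ and all large $i$ the leading parts of $V_i\otimes\C$ would fill all $H_n$ with $n\le Ki$. This contradicts $\dim V_i=O(i^2)$.

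The $V_i$ are $\LL$-invariant, so the nonzero elements of $W$ are leading parts of elements of $V_{\delta(lk)}\otimes\C$. Therefore
\[
 \delta\big(j+(l+e)k\big)\le\delta(j)+\delta(lk)\qquad\text{for large }j .
\]
Iterating, we get $a(l+e)k\le\delta(lk)$. Dividing by $k$ and letting $k\to\infty$ gives $a(l+e)\le al$, which is impossible since $a,e>0$.
\end{proof}

\begin{remark}
By Proposition \ref{propAlt}, a solution that is not weighted would produce a homogeneous operator of order two that is both wild and locally nilpotent. We know no such operator. A proof that none exists would allow one to take $\LL_0=\LL$ in Theorem \ref{thB} for the spherical domains as well.
\end{remark}

\end{document}
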